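\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{hyperref}

\def\bR{{\mathbb{R}}}
\def\bZ{{\mathbb{Z}}}
\def\bE{{\mathbb{E}}}
\def\bP{{\mathbb{P}}}
\def\cD{{\mathscr{D}}}
\def\cE{{\mathscr{E}}}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Too many major roads and very long routes: two problems of Aldous on scale-invariant random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scale-invariant random spatial network (SIRSN) joins pairs of points in the plane by compatible routes of finite mean length, in such a way that its major roads have finite mean length per unit area. In a weak SIRSN the last requirement is imposed instead on the network joining a Poisson sample. We settle two problems which go back to Aldous's paper introducing these objects. First, a weak SIRSN need not be a SIRSN, even if every route has length comparable to the distance between its endpoints. Second, in a SIRSN the routes from the origin to the points of the unit disc may almost surely have unbounded lengths. We show that the supremum of these lengths is integrable if two local statistics of the network lie in the Lorentz space $L^{2,1}$, and that $L^{2,1}$ cannot be replaced by $L^{2,q}$ for any $q>1$.
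\end{abstract}

\tableofcontents

\section{Statement of main theorems}

A {\it route} between $z,z'\in\bR^2$ is a simple curve of finite length from $z$ to $z'$, made of line segments which accumulate only at $z$ and $z'$. Two routes are {\it compatible} if, whenever they meet at two points, they coincide between those points. Following Aldous \cite{Aldous}, we consider random routes $R(z,z')=R(z',z)$, specified by consistent and measurable finite-dimensional distributions, such that:
\begin{enumerate}
\item[(a)] any two of the routes are almost surely compatible;
\item[(b)] the distributions are invariant under translations, rotations and dilations;
\item[(c)] the length $D$ of the route between two points at distance $1$ has $\bE D<\infty$.
\end{enumerate}

Take an independent unit rate Poisson process on $\bR^2\times(0,\infty)$. For $0<\lambda\leq\infty$, let $\Xi_\lambda\subset\bR^2$ be the set of its points which arrive by time $\lambda$. Let $\cE(\lambda,r)$ be the set of all $x$ which lie on a route between two points of $\Xi_\lambda$, at distance at least $r$ from both of them. The {\it intensity} of such a set is its mean length per unit area. Set
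\[\ell=\mbox{intensity of }\cE(1,0),\qquad p(\lambda)=\mbox{intensity of }\cE(\lambda,1).\]
A system satisfying (a)--(c) is a {\it weak SIRSN} if $\ell<\infty$, and a {\it SIRSN} if $p(\infty)<\infty$. One thinks of $\cE(\infty,1)$ as the set of major roads.

Aldous shows that every SIRSN is a weak SIRSN, and the converse is left open in \cite{Aldous}. Scaling gives only $p(\lambda)\leq\ell\lambda^{1/2}$. Our first theorem says that the converse is false, and that the exponent $1/2$ cannot be lowered.

\begin{theorem}\label{t:weak}
There is an absolute constant $C$ such that for every $\beta\in(0,1/2)$ there is a weak SIRSN for which:
\begin{enumerate}
\item[(i)] $D\leq C$ almost surely.
\item[(ii)] $C_\beta^{-1}\lambda^{\beta}\leq p(\lambda)\leq C_\beta\lambda^\beta$ for some $C_\beta$ and all $\lambda\geq1$.
\end{enumerate}
In particular, this weak SIRSN is not a SIRSN.
\end{theorem}

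Now let $U_1,U_2,\dots$ be independent uniform points of the unit disc $B(0,1)$, independent of the routes, and let
\[D^*=\sup_{i}\len R(0,U_i).\]
Among the open problems in \cite[Section 8]{Aldous} is the question of which further assumptions on a SIRSN, if any, are needed to have $\bE D^*<\infty$. We answer it in terms of two random variables. Let $X$ be the length of $\cE(\infty,1)\cap B(0,1)$, so that the defining property of a SIRSN is $\bE X<\infty$. Let $\rho$ be the supremum of $|x|$ over all $x$ lying on routes between points of $\Xi_\infty\cap B(0,1)$. Recall that $Z\geq0$ belongs to $L^{2,q}$ if
\[\|Z\|_{2,q}^q:=\int_0^\infty\big(t^2\,\bP(Z>t)\big)^{q/2}\,\frac{dt}{t}<\infty.\]
These spaces increase with $q$, and $L^{2+\epsilon}\subset L^{2,1}\subset L^{2,2}=L^2$.

\begin{theorem}\label{t:sup}
\mbox{}
\begin{enumerate}
\item[(i)] There is a SIRSN with $D^*=\infty$ almost surely, for which $X$ and $\rho$ belong to $L^{2,q}$ for every $q>1$.
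\item[(ii)] Every SIRSN satisfies $\bE D^*\leq C\|X\|_{2,1}(1+\|\rho\|_{2,1})$, with $C$ absolute.
\end{enumerate}
\end{theorem}

Thus the axioms do not even make $D^*$ finite, and adding second moments for $X$ and $\rho$ does not help, while any higher moment is enough. We do not know whether the hypothesis on $\rho$ in (ii) can be weakened.

Let us mention the earlier constructions. The first SIRSN is Aldous's binary hierarchy model \cite{Aldous} (see also \cite{AG}). It uses cheapest paths in a nested family of grids, where coarser lines are cheaper, and becomes invariant after a random translation, rotation and dilation. We take both of these ideas from it. Kendall \cite{Kendall} constructed routes from a Poisson line process marked with speeds, and showed that the network joining a Poisson sample has locally finite length. Kahn \cite{Kahn} proved that this model is a SIRSN. See \cite{Kendall-RRF} for a comparison of the three finiteness conditions. Both models are SIRSNs, so neither separates the two definitions.

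Our examples come from a hierarchy in which a rare square skips many levels at once, and in which prices inside such a square may vary wildly. The main step is to show that cheapest paths in this setting still do not stray far.

\subsection{Organization}
In Section \ref{s:tools} we introduce random grids and select from them a tree of cells. In Section \ref{s:roads} we put streets in each cell and assign prices to them. In Section \ref{s:routes} we show that cheapest paths exist and are compatible, and we bound their lengths. The theorems are deduced in Section \ref{s:together}.

\section{Notation and tools}\label{s:tools}

\subsection{Notation}
We fix the odd integer $b=10^{10}+1$. We write $A\lec B$ if $A\leq CB$ with $C$ absolute, except that in the proof of Theorem \ref{t:weak}(ii) the constant may depend on $\beta$. Squares are closed. The side length of a square $Q$ is $s(Q)$ and its interior is $Q^\circ$.

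\subsection{Grids and marks}
Rotate the coordinate axes by a uniform angle. The words horizontal and vertical will refer to the rotated axes. Let $T$ be uniform in $[0,1)$ and put $s_k=b^{k+T}$. Let $\cD_k$, $k\in\bZ$, be nested grids of axis-parallel squares of side $s_k$ such that, given the angle and $T$, the origin is uniformly placed in its square of $\cD_k$ for every $k$. These requirements are consistent, and the law of $\cD=\bigcup\cD_k$ is invariant under translations, rotations and dilations.

A fixed point $z$ almost surely lies on no grid line. Let $Q_k(z)$ be its square in $\cD_k$. The positions of $Q_k(z)$ in $Q_{k+1}(z)$, $k\in\bZ$, are independent and uniform among the $b^2$ possibilities. In particular, almost surely every bounded set lies in the interior of a square of $\cD$.

We give each $Q\in\cD$ a {\it mark} $m(Q)\in\{0,2,3,\dots\}$ in one of two ways.

\medskip\noindent
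{\bf Model A.} Let $\alpha=1-\beta\in(1/2,1)$. The marks are independent, with $\bP(m(Q)=j)=b^{-\alpha j}$ for $j\geq2$.

\medskip\noindent
{\bf Model B.} The {\it rank} of $Q\in\cD_k$ is the largest $j\geq0$ such that $Q$ is concentric with a square of $\cD_{k+j}$. For $i\geq1$ put
\[j_i=3^i,\qquad m_i=j_i-\lceil\log_b i\rceil,\qquad n_i=b^{m_i},\qquad a_i=n_ib^{-j_i}.\]
Let $m(Q)=m_i$ if $Q$ has rank $j_i$, and $m(Q)=0$ if its rank is not of this form. Note that
\begin{equation}\label{e:ai}
\frac1{bi}\leq a_i\leq\frac1i,\qquad \bP\big(Q_k(z)\mbox{ has rank }j\,\big|\,\cD_k\big)\leq b^{-2j}.
\end{equation}

In both models the sequence $m(Q_k(z))$, $k\in\bZ$, is a shift-equivariant function of an i.i.d.\ sequence. Hence it is stationary and ergodic. Its mean is at most $1/10$.

\subsection{Cells}
Call $Q\in\cD$ {\it shaded} if there is $A\in\cD$ with $Q\subsetneq A$ and $s(Q)\geq b^{-m(A)}s(A)$. Then
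\begin{equation}\label{e:shade}
\bP(Q_k(z)\mbox{ is shaded})\leq\sum_{d\geq1}\bP\big(m(Q_{k+d}(z))\geq d\big)\leq\frac1{10}.
\end{equation}
Call $Q$ {\it special} if $m(Q)>0$ and $Q$ is not shaded. For each special $A$, discard the squares $Q\subsetneq A$ with $s(Q)>b^{-m(A)}s(A)$. The squares which remain are the {\it cells}. Only shaded squares are discarded, so special squares are cells. For a cell $Q$ put
\[n(Q)=\begin{cases}b^{m(Q)}&\mbox{if $Q$ is special,}\\ b&\mbox{otherwise,}\end{cases}\qquad h(Q)=\frac{s(Q)}{n(Q)}.\]
The maximal cells properly contained in $Q$ are its $n(Q)^2$ subsquares of side $h(Q)$. We call them the {\it children} of $Q$. Every cell is a child of exactly one cell, and any two cells lie in a common cell. We write $s,n,h$ when $Q$ is clear from the context.

\subsection{Outline}
Prices will be chosen so that going around a cell is always cheaper than crossing it. A route then uses only the streets of cells containing one of its endpoints, so only large cells contribute major roads.

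In Model A a special cell is a nearly uniform $n\times n$ grid, and each traveler leaves it along a line next to the starting point. A dense sample therefore uses about $n$ long lines, and $p(\infty)$ behaves like $\bE n$. A unit rate sample uses at most about $\min(n,s^2)$ of them, and summing over $s$ shows that $\ell\lec\bE\sqrt n$.

In Model B a special cell is a maze, and the way out from its center has length about $ns$. The mazes come in infinite concentric families. Escaping from a whole family takes length proportional to $\sum a_i=\infty$, whereas $\bE D$ and $\bE X^2$ are controlled by $\sum a_i^2<\infty$.

\section{Constructing the roads}\label{s:roads}

\subsection{Two types of cells}
A {\it street} of a cell $Q$ is a side of a child of $Q$ which is not contained in $\partial Q$. A {\it junction} of $Q$ is a corner of a child of $Q$. The streets of $Q$ have total length at most $2ns$. Distinct streets, of the same cell or of different cells, share at most a point.

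The special cells of Model B are called {\it mazes}. All other cells, in either model, are {\it plain}. We give each street $e$ of $Q$ a weight $u_0(e)\geq1$.

\subsubsection{Plain cells}
A horizontal street has weight $1$. A street on the $i$th vertical line from the left, $1\leq i<n$, has weight $1+in^{-3}$. We put $H(Q)=2$.

\subsubsection{Mazes}
Since $n$ is odd, $Q$ has a central child. The junctions in $Q^\circ$ lie on concentric square rings, the innermost being the boundary of the central child. Form a path $\Pi$ along streets as follows. Start at a corner of the central child and step out to the next ring. Go around that ring until all its junctions have been visited, and step out to the next ring. Continue in this way until $\partial Q$ is reached. The path $\Pi$ is simple and consists of $(n-1)^2-3$ streets, so
\begin{equation}\label{e:spiral}
ns/2\leq\len\Pi\leq ns.
\end{equation}
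The streets of $\Pi$ and the four sides of the central child have weight $1$. All other streets have weight $n^3$. We put $H(Q)=2n^3$.

\subsection{Prices}
To break ties, identify each street $e$ of $Q$ with $[0,1]$, left to right or bottom to top. Let $I_{e,1},I_{e,2},\dots$ be a fixed enumeration of its subintervals with rational endpoints. Take independent variables $V_{e,l}$, uniform in $[0,1]$, and set
\[u(x)=u_0(e)+n^{-5}\sum_{l\geq1}2^{-l}V_{e,l}{\bf 1}_{I_{e,l}}(x),\qquad x\in e.\]
Then $1\leq u\leq H(Q)$, and along one street $u$ varies by a factor less than $2$.

Define positive numbers $c(Q)$ by requiring
\[c(Q')=4H(Q)c(Q)\quad\mbox{whenever $Q'$ is a child of $Q$.}\]
This determines them up to one common factor, which will not affect the routes. The {\it price} at a point $x$ of a street of $Q$ is $c(Q)u(x)$. The {\it cost} of a path is the integral of the price with respect to arclength.

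Each side of a cell $Q$ lies in a single street of a larger cell. Hence
\begin{equation}\label{e:prices}
\mbox{prices are at most $c(Q)/4$ along $\partial Q$, and at least $c(Q)$ in $Q^\circ$.}
\end{equation}
A {\it finite path} is a polygonal path contained in finitely many streets.

\begin{lemma}\label{l:around}
If $y,y'\in\partial Q$ are joined by a finite path of length $L$, then they are joined by an arc of $\partial Q$ of cost at most $c(Q)L/2$. In particular, if the path lies in $Q^\circ$ apart from its endpoints, then the arc costs at most half as much as the path.
\end{lemma}

\begin{proof}
The shorter arc of $\partial Q$ between $y$ and $y'$ has length at most twice their $\ell^1$ distance, hence at most $2L$. Now use \eqref{e:prices}.
\end{proof}

\begin{lemma}\label{l:good}
For each fixed $z$, almost surely
\[\sum_{Q\ni z,\ s(Q)\leq1}\big(H(Q)c(Q)+n(Q)\big)s(Q)<\infty,\]
the sum being over cells. Moreover, $c(Q)\dist(z,\partial Q)\to\infty$ as the cell $Q\ni z$ increases.
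\end{lemma}

\begin{proof}
Write $w(Q)=c(Q)s(Q)$ and $Q_k=Q_k(z)$. Passing from $Q$ to a child multiplies $w$ by $4H(Q)/n(Q)$. If $n(Q)=b^g$, this factor is at most $(8/b)^gb^{3m(Q)}$. Thus for cells $Q_k\subset Q_l$,
\[\frac{w(Q_k)}{w(Q_l)}\leq(8/b)^{l-k}\,b^{3\sum_{k<i\leq l}m(Q_i)}.\]
Fix one of the two indices. By the ergodic theorem and $8<b^{1/10}$, the right side is at most $b^{-(l-k)/2}$ once $l-k$ is large. The ergodic theorem also gives $m(Q_k)=o(|k|)$, and the first claim follows. By the Borel--Cantelli lemma $\dist(z,\partial Q_k)\geq s_k/k^2$ for all large $k$, which gives the second.
\end{proof}

\section{Route finding}\label{s:routes}

\subsection{Cheapest paths}
Fix distinct points $z,z'$. A path $[0,1]\to\bR^2$ from $z$ to $z'$ is {\it admissible} if its restriction to each compact subinterval of $(0,1)$ is a finite path.

\begin{proposition}\label{p:routes}
Almost surely there is a unique admissible path $R(z,z')$ of least cost, and it is a route. These routes satisfy (a) and (b). Moreover, for every cell $Q$,
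\begin{equation}\label{e:ends}
\mbox{each component of $R(z,z')\cap Q^\circ$ contains $z$ or $z'$.}
\end{equation}
\end{proposition}

\begin{proof}
{\it Existence.} A corner of a child of $Q$ can be joined to any corner of $Q$ within $Q$ at cost at most $2H(Q)c(Q)s(Q)$. So by Lemma \ref{l:good} the infimum $\Lambda$ of the costs of admissible paths is finite.

Let $P_1\supset P_2\supset\cdots$ and $P_1'\supset P_2'\supset\cdots$ be successive cells shrinking to $z$ and to $z'$, with $P_1\cap P_1'=\emptyset$. By Lemma \ref{l:good} and \eqref{e:prices} there is a cell $A$ whose interior contains every path of cost at most $\Lambda+1$ starting in $P_1$. Let $G_k$ be the finite graph formed by the streets of those cells in $A$ which properly contain $P_k$ or $P_k'$. The components of $A^\circ\setminus G_k$ are interiors of cells. By Lemma \ref{l:around}, a finite path from $\partial P_k$ to $\partial P_k'$ of cost at most $\Lambda+1$ can be pushed into $G_k$ without raising its cost. Hence there is a cheapest finite path $\gamma_k$ from $\partial P_k$ to $\partial P_k'$, and it is a simple path in $G_k$. Its cost is at most $\Lambda$, since every admissible path contains a competitor.

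For $l\leq k$, Lemma \ref{l:around} shows that $\gamma_k$ meets $P_l^\circ$ only in an initial piece and $(P_l')^\circ$ only in a final piece. The graph $\bigcup G_k$ is locally finite away from $z$ and $z'$. So by a diagonal argument there is a subsequence along which, for every $l$, the remaining middle piece is eventually constant. The limit is an admissible path of cost at most $\Lambda$.

Any minimizer is simple, because prices are positive. It satisfies \eqref{e:ends} by Lemma \ref{l:around}. Thus it uses only streets of cells in $A$ containing $z$ or $z'$, and its length is finite by Lemma \ref{l:good}.

{\it Uniqueness.} We use a standard concavity argument. Condition on everything except one variable $V_{e,l}$. As a function of this variable $\Lambda$ is an infimum of affine functions. It is therefore concave, and almost surely differentiable at the sampled value. The slope of the cost of a simple path is a fixed positive multiple of its length in $I_{e,l}$, so all minimizers have the same length in $I_{e,l}$. Almost surely this holds for all $e$ and $l$ at once. Then all minimizers trace the same arc. It follows that the whole sequence $\gamma_k$ converges, so $R(z,z')$ is a measurable function of $z$, $z'$ and the environment.

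{\it Properties (a) and (b).} Suppose two routes meet at $x$ and $y$. Their pieces between $x$ and $y$ have equal cost, as otherwise one route could be improved. Exchanging the pieces produces minimizers, so the pieces coincide by uniqueness. Finally, the law of the environment is invariant under translations, rotations and dilations, and a dilation multiplies all costs by the same factor.
\end{proof}

The next lemma describes a route inside a plain cell. By a {\it line of} a child we mean a line containing one of its four sides.

\begin{lemma}\label{l:lines}
Let $Q$ be plain. The part of $R(z,z')$ running along streets of $Q$ lies in the lines of the children containing $z$ or $z'$. If $z\in Q$ and $z'\notin Q$, and the child containing $z$ does not meet $\partial Q$, then the route contains a segment of one of these lines from a corner of that child to $\partial Q$.
\end{lemma}

\begin{proof}
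By \eqref{e:ends}, the part in question consists of at most two paths. Each leads from the child containing one endpoint either to $\partial Q$ or to the child containing the other endpoint. A path which meets no junction in $Q^\circ$ lies in a side of the child where it starts. Otherwise its first junction $v$ is a corner of that child. Normalize $c(Q)=1$.

Suppose the path ends at $y\in\partial Q$, say on the top side. Let $d_1$ and $d_2$ be the vertical and horizontal distances from $v$ to $y$. Going straight up from $v$ and then along the top side costs at most $d_1+2h/n+d_2/4$. Any path in $Q^\circ$ from $v$ to $y$ costs at least $d_1+d_2$. As $d_2$ is a multiple of $h$, we get $d_2=0$. The path is then straight, since otherwise it would cost at least $d_1+2h$.

Suppose instead that the path ends at the other child, and let $v'$ be its last junction. Consider the monotone path from $v$ to $v'$ which makes all its vertical steps on the leftmost possible line. For the weights $u_0$ it is cheaper than every other monotone path by at least $n^{-3}h$, and cheaper than every non-monotone path in $Q^\circ$ by at least $h$. The random terms add at most $2n^{-4}h$ to its cost. So this is the path taken, and it lies in a line through $v$ and a line through $v'$.
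\end{proof}

\subsection{Main Lemma}

\begin{lemma}[Main lemma]\label{l:main}
Let $\sigma\geq|z-z'|$. Suppose that every maze containing $z$ or $z'$ has either $s\leq\sigma$ or $h\geq b\sigma$. Then $R(z,z')\subset B(z,2b\sigma)$ and
\[\len R(z,z')\leq2b\sigma+\sum_S2n(S)s(S),\]
where the sum is over the mazes $S$ containing $z$ or $z'$ with $s(S)\leq\sigma$.
\end{lemma}

\subsection{Proof of main lemma}
List the cells containing $z$ or $z'$ in order of increasing side, breaking ties arbitrarily. Remove their interiors from $R(z,z')$ in this order. By \eqref{e:ends}, at each stage what remains is empty or is a subarc, possibly a single point. Its endpoints $x$ and $x'$ lie on the boundaries of the largest cells removed so far around $z$ and around $z'$. Call $g=|x-x'|$ the {\it gap}. Let $Q$ be the next cell, and let $L$ be the length removed with $Q^\circ$.

\medskip\noindent
{\bf Claim:} If $Q$ is plain, then $L\leq10\min(g,s)$. If $Q$ is any cell and $g\leq h/100$, then $L\leq2g$.
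\medskip

To prove this, assume that $z\in Q$ and normalize $c(Q)=1$. There are two cases.

\subsubsection{Case 1: $z'\notin Q$}
Here $x'\notin Q^\circ$, so $d:=\dist(x,\partial Q)\leq\min(g,s)$. If $d=0$ then $L=0$. Otherwise $x$ lies on a street $e$ of $Q$, and we remove a path $\gamma$ from $x$ to $\partial Q$ along streets of $Q$. Let $\eta$ be any finite path from $x$ to $\partial Q$. We may replace $\gamma$ by $\eta$ followed by an arc of $\partial Q$. Lemma \ref{l:around} gives
\[\cost\gamma\leq\cost\eta+\tfrac12(\len\eta+L).\]
Since $L\leq\cost\gamma$, it follows that
\begin{equation}\label{e:exit}
L\leq\cost\gamma\leq2\cost\eta+\len\eta.
\end{equation}

Consider the side of $Q$ nearest to $x$. If $e$ is perpendicular to it, let $\eta$ go straight to that side. If $e$ is parallel to it, then $d\geq h$. In that case let $\eta$ go to the nearest junction and, unless this is already on $\partial Q$, from there straight to that side. Either way $\eta$ runs along streets of $Q$ and $\len\eta\leq2d$. If $Q$ is plain, \eqref{e:exit} gives $L\leq10d$.

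Now suppose $g\leq h/100$. Then $e$ is perpendicular to the nearest side, and $\eta$ is a piece of $e$ of length $d$. Let $\pi\geq1$ be the infimum of the price on $e$. By \eqref{e:exit}, $\cost\gamma\leq5\pi d\leq\pi h/20$. So $\gamma$ cannot reach the other end of $e$, and $\gamma=\eta$.

\subsubsection{Case 2: $z'\in Q$}
Here $x$ and $x'$ both lie in the grid formed by the sides of the children of $Q$. They are joined in this grid by a path of length at most twice their $\ell^1$ distance, hence at most $3g$. If $Q$ is plain, that path costs at most $6g$. So $L\leq6g\leq10\min(g,s)$, as $g\leq\sqrt2s$.

Now suppose $g\leq h/100$. The remaining arc uses only streets of $Q$ and of cells containing $Q$, so it runs along the edges of the grid $\cD_k$ with $s_k=h$. Along each usable edge the price varies by a factor less than $2$. If $x$ and $x'$ lie on one edge, then any simple path between them other than $[x,x']$ contains the rest of that edge, and so costs more. Otherwise they lie inside two edges with a common vertex $v$, which is within $g$ of both. A path between them must connect each of them to an end of its own edge, and for both the cheaper end is $v$. So the arc is $[x,v]\cup[v,x']$. In either case $L\leq2g$, and the claim is proved.

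\subsubsection{Counting the steps}
First remove all the listed cells with $s\leq\sigma$. By the claim the plain ones account for length at most $2\cdot10\sigma\sum_{i\geq0}b^{-i}\leq21\sigma$. Each maze accounts for at most $2ns$. Everything removed so far lies in $B(z,3\sigma)$. If an arc remains, its gap is at most $|z-z'|+2\sqrt2\sigma\leq4\sigma$. It is enough to show that this arc has length at most $b\sigma$.

Call a later step {\it active} if $L>0$. As long as $g\leq b\sigma/100$, the hypothesis and the claim give $L\leq10g$, so the new gap is at most $11g$. Since $4\cdot11^7<b/100$, this applies to the first seven active steps, and together they remove length at most
\begin{equation}\label{e:seven}
4\cdot11^7\sigma<b\sigma.
\end{equation}

Suppose an arc remains after seven active steps. Then one of the two endpoints, say $x$, has moved in four of them, at cells $Q_1\subsetneq Q_2\subsetneq Q_3\subsetneq Q_4$. When $x$ moves at $Q_i$ it arrives at $\partial Q_i$ along a street of $Q_i$, so it stops at a junction of $Q_i$. Its positions after the steps at $Q_3$ and $Q_4$ are therefore distinct vertices of the grid of mesh $h(Q_3)$. Their distance is at least
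\[h(Q_3)\geq s(Q_2)\geq b\,s(Q_1)>b\sigma,\]
which contradicts \eqref{e:seven}. Thus there are at most seven active steps. The route is bounded, so these steps remove all that is left of it, and \eqref{e:seven} finishes the proof. \qed

\section{Putting it all together}\label{s:together}

By Fubini's theorem, the results of Section \ref{s:routes} hold almost surely for all pairs of sample points at once. By \eqref{e:ends}, a route runs along a street of $Q$ only if one of its endpoints is in $Q$. Hence
\begin{equation}\label{e:major}
\cE(\infty,1)\mbox{ is contained in the streets of the cells with }s\geq1/2.
\end{equation}

\subsection{Proof of Theorem \ref{t:weak}}
We use Model A. It has no mazes, so Lemma \ref{l:main} with $\sigma=|z-z'|$ gives $D\leq2b$. This proves (i), and with it (c).

Let $L_Q$ be the length of the part of $\cE(\lambda,r)$ on streets of $Q$, with $L_Q=0$ if $Q$ is not a cell. Spreading $L_Q$ uniformly over $Q$ and using translation invariance, we see that the intensity of $\cE(\lambda,r)$ is
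\begin{equation}\label{e:intensity}
\bE\sum_{k\in\bZ}s_k^{-2}L_{Q_k(0)}.
\end{equation}

{\it Upper bounds.} If $Q$ contains $N$ points of $\Xi_\lambda$, then $L_Q\leq4s\min(n,N)$ by Lemma \ref{l:lines}. So, given the environment, $L_Q$ has mean at most $4s\min(n,\lambda s^2)$. Given $T$, the square $Q_k(0)$ is a cell with $n=b^j$ with probability $\lec b^{-\alpha j}$, for each $j\geq1$. Summing geometric series,
\[\sum_k\frac{\min(n,\lambda s_k^2)}{s_k}\lec\sqrt{\lambda n},\qquad\sum_{k:\,s_k\geq1/2}\frac{\min(n,\lambda s_k^2)}{s_k}\lec n.\]
Since $1/2<\alpha<1$, we conclude that $\ell\lec\sum_jb^{-\alpha j}b^{j/2}<\infty$. Using \eqref{e:major} as well, for $\lambda\geq1$ we get
\[p(\lambda)\lec\sum_{j\geq1}b^{-\alpha j}\min\big(b^j,\sqrt{\lambda b^j}\,\big)\lec\lambda^{1-\alpha}=\lambda^\beta.\]

{\it Lower bound.} Take $k$ with $100\leq s_k<100b$, and let $j$ be the least integer with $b^j\geq\lambda(100b)^2$. By \eqref{e:shade} and the independence of the marks, $Q=Q_k(0)$ is special with mark $j$ with probability at least $\frac9{10}b^{-\alpha j}\gec\lambda^{-\alpha}$. Suppose this happens, so that $\lambda hs=\lambda s^2/n\leq1$.

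Call $\xi\in\Xi_\lambda$ {\it isolated} if it lies in the concentric square of side $s/3$, and every other point of $\Xi_\lambda\cap Q$ differs from it by more than $3h$ in both coordinates. The mean number of isolated points is at least
\[\tfrac19\lambda s^2e^{-12\lambda hs}\gec\lambda.\]
Join an isolated point $\xi$ to a point of $\Xi_\lambda$ at distance more than $1$ from $Q$. By Lemma \ref{l:lines} the route contains a segment of length at least $s/3-h$ on a line of the child containing $\xi$. A part of this segment of length at least $s/3-h-2\geq s/4$ belongs to $\cE(\lambda,1)$. Different isolated points use different lines. So $L_Q$ has conditional mean $\gec\lambda$, and \eqref{e:intensity} gives $p(\lambda)\gec\lambda^{1-\alpha}$. \qed

\begin{remark}
If all marks larger than $J$ are replaced by $0$, the same estimates give a SIRSN with $D\leq2b$, $\ell\lec1$ and $p(\infty)\gec b^{\beta J}$ for large $J$. Thus even among SIRSNs, $p(\infty)$ is unbounded on a set where $\bE D$ and $\ell$ are bounded. This bears on \cite[Open Problem 29]{Aldous}, which asks for the possible values of these three statistics.
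\end{remark}

\subsection{Proof of Theorem \ref{t:sup}(i)}
We use Model B. Let $\sigma_0\geq|z-z'|$. Call a maze {\it critical} if it contains $z$ or $z'$, and has $s>\sigma_0$ and $h<b\sigma_0$. If there is no critical maze, then Lemma \ref{l:main} applies with $\sigma=\sigma_0$.

\begin{lemma}\label{l:critical}
If $S$ is critical, then Lemma \ref{l:main} applies with $\sigma=s(S)$. Moreover, $S$ is the only maze containing $z$ or $z'$ with side in $(\sigma_0,\sigma]$.
\end{lemma}

\begin{proof}
Consider the mazes of side more than $\sigma_0$ which contain $z$ or $z'$. Each is concentric with the next larger square of $\cD$ containing it, and that square therefore contains both $z$ and $z'$. It follows that these mazes are nested. Since mazes are not shaded, two of them $S_1\subsetneq S_2$ satisfy $b\,s(S_1)\leq h(S_2)$. Taking $S_1=S$ shows that the larger ones have $h\geq b\sigma$. Taking $S_2=S$ gives $s(S_1)<\sigma_0$, so there are no smaller ones.
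\end{proof}

{\it The mean route length.} Let $|z-z'|=\sigma_0=1$. Lemmas \ref{l:main} and \ref{l:critical} give
\[D\lec1+\sum_S n(S)s(S),\]
summed over the mazes containing $z$ or $z'$ with $h(S)<b$. By \eqref{e:ai},
\[\bE D\lec1+\bE\sum_ib^{-2j_i}n_i\sum_{k:\,s_k<bn_i}s_k\lec1+\sum_ia_i^2<\infty.\]

{\it The variables $X$ and $\rho$.} Let $Y$ be the supremum of $\max(s,1/h)$ over the mazes which meet $B(0,1)$ and have $s\geq1/2$ and $h<2b$. Put $Y=0$ if there are none. Lemmas \ref{l:main} and \ref{l:critical} with $\sigma_0=2$ give $\rho\lec1+Y$.

To bound $X$ we use \eqref{e:major}. The streets of all cells with $h\geq1/(2b)$ lie in a single grid of mesh at least $1/(2b)$, so their length in $B(0,1)$ is bounded. The other cells with $s\geq1/2$ are mazes. Their interiors are disjoint, so a bounded number of them meet $B(0,1)$. Each has street length $\lec1/h$ in $B(0,1)$. Thus $X\lec1+Y$ too.

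Let $t\geq1$. A maze of rank $j_i$ and side $s_k$ can make $Y>t$ only if
\[t<s_k<2bn_i\qquad\mbox{or}\qquad 1/2\leq s_k<n_i/t.\]
There is no such $k$ if $t\geq2bn_i$. Otherwise the number of such $k$ is $\lec1+\log(2bn_i/t)\lec n_i/t$. For each of them a bounded number of squares of $\cD_k$ meet $B(0,1)$. So \eqref{e:ai} gives
\[t^2\,\bP(Y>t)\lec\sum_ia_i^2\,\frac t{n_i}\,{\bf 1}_{\{t<2bn_i\}}.\]
For $1<q\leq2$ the function $x^{q/2}$ is subadditive, and hence
\[\|Y\|_{2,q}^q\lec1+\sum_ia_i^q\int_0^{2bn_i}\Big(\frac t{n_i}\Big)^{q/2}\frac{dt}t\lec1+\sum_ia_i^q<\infty.\]
So $X,\rho\in L^{2,q}$ for all $q>1$. In particular $\bE X<\infty$, and Model B is a SIRSN.

{\it Long routes.} Fix a point $w\neq0$ in the open unit disc. By \eqref{e:shade}, with probability at least $1/2$ the square $Q_k(w)$ has rank $0$ and is not shaded. By ergodicity this happens for arbitrarily negative $k$. So almost surely there is an unshaded square $Q_0\subset B(0,1)\setminus\{0\}$ of rank $0$.

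Let $S_i$ be the square concentric with $Q_0$ of side $b^{-j_i}s(Q_0)$. It has rank $j_i$. It is not shaded by a square containing $Q_0$, and it is not shaded by $S_{i'}$ with $i'<i$, because $j_i-j_{i'}>m_{i'}$. Thus every $S_i$ is a maze, and $S_{i+1}$ lies in the central child of $S_i$.

Given $I$, almost surely $S_{I+1}$ contains one of the points $U_1,U_2,\dots$, say $z$. Let $i\leq I$. By \eqref{e:ends} the route $R(z,0)$ runs along streets of $S_i$ from the boundary of the central child to $\partial S_i$. The endpoints of this piece can also be joined by going around the central child, then along $\Pi$, and then along $\partial S_i$. This costs at most
\[c(S_i)\,h\,(4+2n^2+n/2)<c(S_i)\,h\,n^3,\]
which is less than the cost of a single street of weight $n^3$. So the piece uses only streets of weight $1$, and therefore contains all of $\Pi$. By \eqref{e:spiral},
\[D^*\geq\len R(z,0)\geq\frac12\sum_{i\leq I}n_i\,s(S_i)=\frac{s(Q_0)}2\sum_{i\leq I}a_i.\]
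Letting $I\to\infty$ and using \eqref{e:ai}, we get $D^*=\infty$. \qed

\subsection{Proof of Theorem \ref{t:sup}(ii)}
This is a chaining argument. The space $L^{2,1}$ enters for the same reason as in Stein's condition for the continuity of Sobolev functions in the plane \cite{Stein}.

Consider any SIRSN, and let $M$ be the supremum of $\len R(\xi,\xi')$ over $\xi,\xi'\in\Xi_\infty\cap B(0,1)$. The corresponding supremum for $B(0,2)$ has the law of $2M$. In order of arrival, the points of $\Xi_\infty\cap B(0,2)$ are independent and uniform. With probability $1/4$ the first one, $\xi$, lies in $B(0,1)$. Given this and $\xi$, the later ones which fall in $B(\xi,1)$ are independent and uniform in that disc. By translation invariance $\bE D^*\leq8\,\bE M$, so it is enough to bound $\bE M$.

For a disc $B$ of radius $r$, let $X_B$ be $1/r$ times the length of $\cE(\infty,r)\cap B$. By (b) it has the law of $X$. For $k\in\bZ$ let $\mathscr{B}_k$ be the family of discs of radius $2^k$ centered on $2^k\bZ^2$. Take $\xi,\xi'\in\Xi_\infty\cap B(0,1)$, and for $x\in R(\xi,\xi')$ put $d(x)=\min(|x-\xi|,|x-\xi'|)$.

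{\it The part with $d<1$.} For $k\geq1$, the part of the route where $2^{-k}\leq d<2^{1-k}$ lies in $\cE(\infty,2^{-k})$. It is covered by a bounded number of discs of $\mathscr{B}_{-k}$ meeting $B(0,2)$. So its length is $\lec2^{-k}Z_k$, where $Z_k$ is the maximum of $X_B$ over all $B\in\mathscr{B}_{-k}$ meeting $B(0,2)$. This bound does not depend on $\xi$ and $\xi'$. There are $\lec4^k$ such discs, so
\[\sum_{k\geq1}2^{-k}\,\bE Z_k\lec\int_0^\infty\sum_{k\geq1}2^{-k}\min\big(1,4^k\bP(X>t)\big)\,dt\lec\|X\|_{2,1}.\]

{\it The part with $d\geq1$.} Inside $B(0,2)$ this part lies in $\cE(\infty,1)\cap B(0,2)$, which has mean length $\lec\bE X\leq\|X\|_{2,1}$. For $k\geq1$, the part of the route where $2^k\leq|x|<2^{k+1}$ is empty unless $\rho\geq2^k$. It lies in $\cE(\infty,2^{k-1})$, and is covered by a fixed family of boundedly many discs $B\in\mathscr{B}_{k-1}$. For each of them
\[\bE\big[X_B{\bf 1}_{\{\rho\geq2^k\}}\big]\leq\int_0^\infty\min\big(\bP(X>t),\bP(\rho\geq2^k)\big)\,dt\leq\|X\|_{2,1}\,\bP(\rho\geq2^k)^{1/2}.\]

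Adding these contributions,
\[\bE M\lec\|X\|_{2,1}\Big(1+\sum_{k\geq1}2^k\,\bP(\rho\geq2^k)^{1/2}\Big)\lec\|X\|_{2,1}\big(1+\|\rho\|_{2,1}\big).\]
This completes the proof of Theorem \ref{t:sup}. \qed

\end{document}
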